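\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nq}{\mathrm{N}_q}
\newcommand{\Cabc}{\mathcal{C}_{(\alpha,\beta,\gamma)}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{Plane curves near the Sziklai bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Plane curves; rational points; Sziklai bound; stability; Frobenius nonclassical curves}
\thanks{{\bf Mathematics Subject Classification (2020)}: 11G20, 14G15, 14H50}

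\begin{abstract}
Ferreira and Speziali proved that, for $q\ge5$, a plane curve of degree $q-1$ over $\Fq$ with no $\Fq$-linear component and with $(q-1)^2$ rational points is projectively equivalent to $\alpha X^{q-1}+\beta Y^{q-1}+\gamma Z^{q-1}=0$, where $\alpha+\beta+\gamma=0$. We show that for $q\ge 11$ it is enough to have more than $q^2-3q+5$ points, and that this threshold is exact. We also extend the result to all degrees $4\le d\le q$ and all $q$: a curve with no $\Fq$-linear component and more than $(d-2)q+8$ rational points attains the Sziklai bound $(d-1)q+1$ and is of one of three known types. The constant $8$ is optimal. Finally, we find the second largest number of points in degree $q$ for $q\geq 8$, and the largest number in degree $q-2$ for $q\ge16$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ be a projective curve over the finite field $\Fq$ of characteristic $p$, and let $\Nq(\cX)$ be the number of its $\Fq$-rational points. Every upper bound for $\Nq(\cX)$, starting with that of Hasse and Weil, raises three problems: whether it is attained, which curves attain it, and how close the other curves can come. This paper deals with the third problem for plane curves.

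If $\cX$ is a plane curve of degree $d\ge2$ with no $\Fq$-linear component, then
\begin{equation}\label{sziklai}
\Nq(\cX)\le (d-1)q+1,
\end{equation}
apart from one quartic over $\mathbb F_4$ with $14$ points. This was conjectured by Sziklai \cite{Sz} and proved by Homma and Kim \cite{HK1,HK2,HK3}. In the range $4\le d\le q$, equality is known to hold for the curves
\begin{align*}
\mathcal H&:\ X^{\sqrt q+1}+Y^{\sqrt q+1}+Z^{\sqrt q+1}=0 &&(q\text{ a square}),\\
\Cabc&:\ \alpha X^{q-1}+\beta Y^{q-1}+\gamma Z^{q-1}=0 &&(\alpha,\beta,\gamma\in\Fq^*,\ \alpha+\beta+\gamma=0),\\
\mathcal D&:\ X^q-XZ^{q-1}+Y^{q-1}Z-Z^q=0.
\end{align*}
Each type is characterized by its degree and its number of points. For the Hermitian curve $\mathcal H$ this is due to Hirschfeld, Storme, Thas and Voloch \cite{HSTV}, and for $\mathcal D$ to Homma and Kim \cite{HKq}. For $\Cabc$ it is the main theorem of Ferreira and Speziali \cite{FS}, which answers a question of Homma \cite{Ho2}. All three characterizations assume equality in \eqref{sziklai}. The second largest number of points was studied in \cite{HKsecond} for $d\ge q+1$.

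\begin{question}\label{q1}
How many rational points force a curve of degree $q-1$ with no $\Fq$-linear component to be one of the $\Cabc$? In an arbitrary degree $d\le q$, how close can a curve come to \eqref{sziklai} without attaining it?
\end{question}

We answer the first part exactly for $q\ge11$. More than $q^2-3q+5$ points suffice, and $q^2-3q+5$ points do not; see Theorem \ref{thm:q-1}, which also lists the curves with $q^2-3q+5$ points when $q\ge13$. Thus the $q-5$ values just below $(q-1)^2$ never occur. This is the first of about $\sqrt q$ gaps; see Theorem \ref{thm:gaps}.

For the second part, we prove for every $q$ and all $4\le d\le q$ that
\[
\Nq(\cX)\le (d-2)q+8
\]
unless $\cX$ is projectively equivalent to $\mathcal H$, $\Cabc$ or $\mathcal D$; see Theorem \ref{thm:all}. No smoothness or irreducibility is assumed, and the new bound is attained for every even $q\ge8$. In Theorem \ref{thm:neighbours} we find the exact threshold in degree $q$, and the maximum number of points in degree $q-2$ together with the curves that reach it. For $q\le7$, the maximum in each degree was found in \cite{CHKL}.

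The argument of \cite{FS} studies the arc formed by the rational points. Ours shows that a curve with many points is a component of the curve along which a vector field of small degree points towards the Frobenius image. For linear vector fields these are the plane filling curves of degree $q+2$, and Homma \cite{Ho1} observed that optimal curves occur among their components. There is also a close precedent in coding theory. If $q$ is prime, a form of degree $q-1$ defines a word of the code spanned by the lines of $\PP(\Fq)$. For primes $q>17$, Sz\H{o}nyi and Weiner \cite{SW} covered the words of small weight by few lines, and classified those of weight up to $4q$ minus a constant. For large primes, their work contains less precise forms of Theorems \ref{thm:q-1} and \ref{thm:gaps}.

Section 2 fixes the notation and states the known results that we use. Section 3 contains the technical work: first on vector fields, which settle the degrees close to $q$, and then on Frobenius nonclassical curves. The main theorems are proved in Section 4. In Section 5 we discuss the sharpness of the further gaps and the cases left open.

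\section{Background}

\subsection{Plane curves}
A point or line is \emph{rational} if it is defined over $\Fq$, and \emph{equivalent} means projectively equivalent over $\Fq$. As in \cite{FS}, $C_d(\Fq)$ is the set of plane curves of degree $d\geq2$ over $\Fq$ with no rational line as a component, and $Z(\cX)=\PP(\Fq)\setminus\cX(\Fq)$. Affine equations are written in $x=X/Z$ and $y=Y/Z$. A curve that is irreducible over $\Fq$ but not absolutely irreducible has at most $d^2/4$ rational points, since these lie on two conjugate components.

Let $\cX$ be absolutely irreducible of degree $d\ge2$, with multiplicity $m_P$ at $P$. The Gauss map sends a point of the normalization to its tangent line. If $d^*$ is the degree of the pull-back of $\cO(1)$ under this map, then intersecting $\cX$ with a general polar curve gives Pl\"ucker's inequality
\begin{equation}\label{plucker}
d^*\le d(d-1)-\sum_P m_P(m_P-1).
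\end{equation}

\subsection{Vector fields}
Put $\bx=(X,Y,Z)$ and $\bx^q=(X^q,Y^q,Z^q)$, and let $\mathcal T$ be the tangent bundle of $\PP$. A \emph{vector field of degree $r$} is a section of $\mathcal T(r-1)$ over $\Fq$, that is, a triple $\theta=(A,B,C)$ of forms of degree $r$ modulo multiples of $\bx$. Its zeros are given by $\bx\times\theta=0$. If there are finitely many, they form a scheme of length $r^2+r+1$, and each line contains at most $r+1$ of them. Every nonzero vector field is the product of a form and a vector field with finitely many zeros.

The form
\[
G_\theta=\det(\bx,\bx^q,\theta)
\]
has degree $q+1+r$ and vanishes on $\PP(\Fq)$. For $r=0$ and $\theta\ne0$ it is a product of rational lines. In affine coordinates $\theta=a\partial_x+b\partial_y$, where $a=A-xC$ and $b=B-yC$, and
\begin{equation}\label{affineG}
G_\theta=(x^q-x)\,b-(y^q-y)\,a.
\end{equation}
On $Z=0$ we have $G_\theta=(XY^q-X^qY)C$. So a rational linear form $L$ divides $G_\theta$ if and only if it divides $L(A,B,C)$. In particular, if $Z$ divides $G_\theta$, we may take $C=0$, and then $a$ and $b$ have degree at most $r$.

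\subsection{St\"ohr--Voloch theory and Ihara's bound}
An absolutely irreducible plane curve $\cX$ of degree $d\ge2$ over $\Fq$ is \emph{Frobenius nonclassical} if the tangent at a general point contains the Frobenius image of that point. Otherwise it is \emph{Frobenius classical}, and then, whether or not it is singular,
\begin{equation}\label{SV}
\Nq(\cX)\le \tfrac12 d(d+q-1)=(d-2)q+6+\tfrac12(d-4)(d+3-q);
\end{equation}
see \cite{SV} and \cite[Section 4]{HK2}.

If $\cX$ is Frobenius nonclassical, let $\nu$ be the order of contact of $\cX$ with its tangent at a general point. Then $\nu\geq2$ is a power of $p$, and it is the inseparable degree of the Gauss map \cite{HV,HeK}. The tangent meets $\cX$ again at the Frobenius image, so $\nu<d$.

\begin{theorem}[Ihara \cite{Ih}]\label{ihara}
If a nonsingular absolutely irreducible projective curve over $\Fq$ has genus at most $g$ and at least $q+1+t$ rational points, where $t\ge0$, then $t(t+g)\le qg(2g+q-1)$.
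\end{theorem}

\subsection{Sziklai's bound and optimal curves}
Let $q\ge5$ and $4\le d\le q$. Applying \eqref{sziklai} to two factors, and using the bound $d^2/4$ above, we see that
\begin{equation}\label{irred}
\cX\in C_d(\Fq)\text{ is absolutely irreducible if }\Nq(\cX)>(d-2)q+2 .
\end{equation}

\begin{theorem}[\cite{HSTV}]\label{HSTV}
Let $q\ne4$ be a square. A curve in $C_{\sqrt q+1}(\Fq)$ with $q\sqrt q+1$ rational points is equivalent to $\mathcal H$.
\end{theorem}

\begin{theorem}[\cite{FS}]\label{FS}
Let $q\ge5$. A curve in $C_{q-1}(\Fq)$ with $(q-1)^2$ rational points is equivalent to some $\Cabc$.
\end{theorem}

Our proofs use Theorem \ref{FS} only for $q=8$.

\section{Preliminary results}

\subsection{From rational points to vector fields}
Part (ii) of the next proposition uses the standard Riemann--Roch argument for rank two bundles, which goes back to Schwarzenberger \cite{Sch}.

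\begin{prop}\label{bundle}
Let $\cX:F=0$ be any plane curve of degree $d$ over $\Fq$, and put
\[
z(k)=d(q-k)+k^2+k+1-\Nq(\cX).
\]
\begin{itemize}
\item[(i)] If $F$ divides $G_\theta$, where $\theta$ has degree $r$ and finitely many zeros, then $\Nq(\cX)\ge d(q-r)$.
\item[(ii)] If $z(k)<0$ for an integer $k$, then $F$ divides $G_\theta$ for some $\theta\ne0$ of degree $r\le\min\{k-1,(d-1)/2\}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cE$ be the kernel of the map $\mathcal T(-1)\to\cO_\cX(q+1)$ given by $\theta\mapsto G_\theta$. The sections of $\cE(r)$ are the vector fields of degree $r$ with $F\mid G_\theta$. Since $\cO_\cX$ has no embedded points, $\cE$ is reflexive, hence locally free of rank $2$. By \eqref{affineG}, the cokernel of the map has length $\Nq(\cX)$. Therefore $c_1(\cE(k))=2k+1-d$ and
\[
\chi(\cE(k))=(k+1)(k+3)-d(q+1+k)+\tfrac12d(d-3)+\Nq(\cX).
\]
Comparing with the Riemann--Roch formula $\chi=2+\frac12c_1(c_1+3)-c_2$, we get $c_2(\cE(k))=z(k)$.

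(i) The zero scheme of $\theta$ as a section of $\cE(r)$ is contained in its zero scheme as a vector field. Hence $z(r)\le r^2+r+1$, which is the claim.

(ii) On the integers, $z$ is smallest at $k_0=\lfloor(d-1)/2\rfloor$, and it is decreasing up to $k_0$. The bundle $\cE(k_0)$ has $c_1\in\{0,-1\}$ and $c_2<0$, so $\chi(\cE(k_0))>0$. Serre duality gives
\[
h^2(\cE(k_0))=h^0(\cE(k_0-c_1-3))\le h^0(\cE(k_0)),
\]
so $\cE(k_0)$ has a nonzero section. Let $r\le k_0$ be least such that $\cE(r)$ has a nonzero section. That section has finitely many zeros, so $z(r)\ge0$. Since $z(k)<0$, we must have $r<k$.
\end{proof}

\begin{lem}\label{local}
Let $q\ge5$, and let $\theta$ have degree $1\le r<q$ and finitely many zeros. Then $G_\theta\ne0$. Writing $\mu_P\geq1$ for the multiplicity of $G_\theta$ at a rational point $P$, the following hold.
\begin{itemize}
\item[(i)] Each line contains at most $r+1$ rational points with $\mu_P\ge2$. In particular, no rational line is a multiple component of $G_\theta=0$.
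\item[(ii)] If a rational line $\ell$ is not a component, then $\sum_{P\in\ell(\Fq)}(\mu_P-1)\le r$.
\item[(iii)] An $\Fq$-irreducible component of degree $k\ge2$ satisfies $kr\ge q-1$. If $kr=q-1$, this component attains \eqref{sziklai}.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{affineG}, $G_\theta$ vanishes to order at least $2$ at a rational point $P$ exactly when $\theta(P)=0$. This gives $G_\theta\neq0$ and (i). Part (ii) is B\'ezout's theorem. In (iii), the component has at least $k(q-r)$ rational points by Proposition \ref{bundle}(i), and at most $(k-1)q+1$ by \eqref{sziklai}.
\end{proof}

\subsection{Curves of degree at least $q-3$}
Put
\[
h(x)=\frac{x^q-x}{x^2-x}=1+x+\dots+x^{q-2}.
\]
Then $h(0)=1$, $h(1)=-1$, and $h$ vanishes on the rest of $\Fq$. For $u,v,\kappa,c\in\Fq$, consider the curves
\begin{align*}
\mathcal A_{u,v}&:\ y^{q-1}-1=(y+ux+v)h(x), && u,\,-v,\,u+v\notin\{0,1\},\\
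\mathcal A_0&:\ y^{q-1}+1=h(x), && q\text{ even},\\
\mathcal B_\kappa&:\ h(y)=\kappa h(x), && \kappa\notin\{0,\pm1\},\\
\mathcal G_c&:\ y^q-y=(y^2-y)h(x)+c(1-c)(x^q-x), && c\notin\{0,\pm1,2\},\ 2c\ne1.
\end{align*}
Their degrees are $q-1$, $q-1$, $q-2$ and $q$. Admissible parameters exist whenever $q\ge7$.

\begin{lem}\label{examples}
Let $q\geq7$. None of these curves has a rational line as a component. If $d$ denotes the degree, then $\mathcal A_{u,v}$, $\mathcal A_0$ and $\mathcal B_\kappa$ have $(d-2)q+5$ rational points, and $\mathcal G_c$ has $(d-2)q+6$.
\end{lem}

\begin{proof}
Both $\mathcal A_{u,v}$ and $\mathcal A_0$ contain the $(q-1)(q-2)$ affine rational points with $x\ne0,1$ and $y\ne0$. The other rational points of $\mathcal A_{u,v}$ are $(0,-v)$, $(1,-u-v)$ and $(1:1-u:0)$. None lies on $y=0$, so the curve contains no rational line. The other rational points of $\mathcal A_0$ are $(0,0)$, $(1,0)$ and $(1:0:0)$. A rational line in $\mathcal A_0$ would meet $x=0$ and $x=1$ in the first two of these, but $y=0$ is not a component.

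The rational points of $\mathcal B_\kappa$ are $(\kappa:1:0)$ and the $(q-2)^2$ affine points with $x,y\notin\{0,1\}$. None lies on $X=0$.

The rational points of $\mathcal G_c$ are the $q(q-2)$ affine points with $x\ne0,1$, the four points with $x,y\in\{0,1\}$, and $(1:c:0)$, $(1:1-c:0)$. A rational line in $\mathcal G_c$ would join $(0,y_0)$ to $(1,y_1)$ with $y_0,y_1\in\{0,1\}$, and would have slope $c$ or $1-c$. The choice of $c$ excludes this.
\end{proof}

\begin{prop}\label{top}
Let $d=q-s$ with $0\le s\le3$, and assume that $q\ge2s+8$ or $(q,s)=(9,1)$. Let $\cX\in C_d(\Fq)$ be irreducible with $\Nq(\cX)>d(q-3)+13$, and suppose that $\cX$ is not equivalent to $\mathcal D$ or to any $\Cabc$. Then $\Nq(\cX)\le(d-2)q+6$. If $s\in\{1,2\}$, then $\Nq(\cX)\le(d-2)q+5$, with equality only if $\cX$ is equivalent to a curve $\mathcal A_{u,v}$, $\mathcal A_0$ or $\mathcal B_\kappa$.
\end{prop}

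\begin{proof}
Let $F=0$ be an equation of $\cX$ and put $N=\Nq(\cX)$. Since $z(3)<0$, we have $G_\theta=QF$ for some $\theta\ne0$ of degree $r\le2$. As $F$ is irreducible of degree greater than $2$, we may remove any common factor from $\theta$ and assume that it has finitely many zeros. Also $r\ne0$, since $F$ has no rational linear factor.

The degree of $Q$ is $n=s+1+r$, so $nr\le2s+6$. If $q\ge2s+8$, Lemma \ref{local}(iii) shows that $Q$ is a product of rational linear forms. If $(q,s)=(9,1)$, the only alternative is that $Q=0$ is an irreducible quartic with $28$ rational points. It is then Hermitian by Theorem \ref{HSTV}. Its tangent at a rational point would contain $9$ points of $\cX$, which is impossible as $d=8$.

Hence $Q=0$ consists of $n$ distinct rational lines $L_1,\dots,L_n$, and no other rational line is a component of $G_\theta=0$. All rational points off these lines lie on $\cX$. Let $\rho$ be the number of rational points of $\cX$ on the lines. Since $n\le q$, each rational point lies on a rational line other than the $L_i$. Lemma \ref{local}(ii) therefore gives $\mu_P\le r+1$ for all rational $P$.

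Suppose that $r=1$. No three of the $L_i$ are concurrent, and each contains at most two intersection points. So $n=s+2\le3$. If $n=3$, take the lines to be $XYZ=0$. Then $\theta=-\beta x\partial_x+\alpha y\partial_y$, and $F=\alpha X^{q-1}+\beta Y^{q-1}-(\alpha+\beta)Z^{q-1}$. No coefficient vanishes, since otherwise $F$ would split into rational linear factors. If $n=2$, the transpose of the matrix of $\theta$ has exactly two rational eigendirections. It thus has Jordan blocks of sizes $2$ and $1$ with distinct rational eigenvalues. After adding a scalar matrix, rescaling and changing coordinates, we get $\theta=-\partial_x+y\partial_y$ and $\cX=\mathcal D$. Both outcomes are excluded by hypothesis.

So $r=2$ and $n=s+3$. Call a point \emph{double} or \emph{triple} if it lies on exactly two or three of the $L_i$. We have three rules.
\begin{itemize}
\item[(a)] No four of the lines are concurrent, and no triple point lies on $\cX$.
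\item[(b)] Each $L_i$ contains at most three rational points that are double, triple, or on $\cX$.
\item[(c)] If a double point $P$ lies on $\cX$, and $P'\ne P$ is a point counted in (b), then $PP'$ is one of the $L_i$.
\end{itemize}
Indeed, (a) follows from $\mu_P\le3$, and (b) is Lemma \ref{local}(i). In (c) we have $\mu_P=3$ and $\mu_{P'}\ge2$, so Lemma \ref{local}(ii) applies.

\smallskip
\emph{Case $s=0$.} If the three lines are concurrent, then $N=q(q-2)+\rho$, and $\rho\le6$ by (a) and (b). If they form a triangle, then $N=(q-1)^2+\rho$. By (b), only the vertices and one more point of each side can contribute to $\rho$. By (c), they cannot all do so. In both cases $N\le q^2-2q+6$.

\smallskip
\emph{Case $s=1$.} Suppose that there is no triple point. Each line then has three double points, and each double point is joined to the opposite one by a new line. So $\rho=0$ by (b) and (c), and $N=q^2-3q+3$.

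Otherwise let $L_1,L_2,L_3$ be concurrent and put $R_i=L_i\cap L_4$. Then $N=(q-1)(q-2)+\rho$. Only the $R_i$ and at most one further point $T_i$ on each of $L_1,L_2,L_3$ can contribute to $\rho$. By (c), $R_i$ and $T_j$ cannot both contribute when $i\ne j$. Hence $\rho\le3$, that is, $N\le q^2-3q+5$. Equality requires three points $T_i$ and no $R_i$, or three points $R_i$ and no $T_i$.

Take the four lines to be $x=0$, $x=1$, $Z=0$ and $y=0$. Then $a$ is a scalar multiple of $x^2-x$, and $y$ divides $b$. Here $a\ne0$, because $F$ has no rational linear factor. After rescaling $\theta$ and $y$, the equation of $\cX$ is
\[
y^{q-1}-1=(\varepsilon y+ux+v)h(x),\qquad \varepsilon\in\{0,1\}.
\]
The points $R_1,R_2,R_3$ lie on $\cX$ when $v=-1$, $u+v=1$, $u=0$, respectively. If $\varepsilon=0$, there is no $T_i$, since the substitutions $y\mapsto\lambda y$ would produce $q-1$ of them on one line. If $\varepsilon=1$, the points $T_1,T_2,T_3$ exist when $v\ne0$, $u+v\ne0$, $u\ne1$, respectively. So the two equality cases are $\mathcal A_{u,v}$ and $\mathcal A_0$.

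\smallskip
\emph{Case $s=2$.} By (b), each of the five lines contains a triple point. So there are two triple points, and they lie on a common $L_i$. Take the lines to be $Z=0$, $x=0$, $x=1$, $y=0$, $y=1$. Then $a$ and $b$ are scalar multiples of $x^2-x$ and $y^2-y$, and both are nonzero. Thus $\cX$ is $h(y)=\kappa h(x)$ with $\kappa\ne0$. For $\kappa=1$ this curve contains the line $y=x$. For $\kappa=-1$ it contains $y=1-x$, because $h(1-x)=-h(x)$. Hence $\cX=\mathcal B_\kappa$.

\smallskip
\emph{Case $s=3$.} By (a) and (b), each of the six lines contains two triple points and one double point. So there are four triple and three double points. No two double points lie on the same $L_i$, so $\rho=0$ by (a), (b) and (c). The lines cover $6q-5$ rational points, and $N=q^2-5q+6=(d-2)q+6$.
\end{proof}

\subsection{Frobenius nonclassical curves}
In this subsection, $\cX$ is an absolutely irreducible Frobenius nonclassical curve of degree $d\le q$. Put $\nu'=q/\nu$, so that $\nu'\geq2$ is a power of $p$.

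Let $\tilde\cX$ be the normalization, $g$ its genus, and $(x_0:x_1:x_2)$ its map to the plane. The Gauss map has the form $(w_0^\nu:w_1^\nu:w_2^\nu)$, where $w=(w_0:w_1:w_2)$ is separable and defined over $\Fq$. The tangent contains both the point and its Frobenius image. So $(x,w)$ maps $\tilde\cX$ onto a curve $\Gamma$ in
\[
S=\Big\{(x,w)\in\PP\times\PP:\ \sum w_i^\nu x_i=0,\ \ \sum w_ix_i^{\nu'}=0\Big\}.
\]
This is a Frobenius incidence surface, studied by Shimada \cite{Sh}. The Jacobian criterion shows that $S$ is a smooth surface. It is connected, being a complete intersection of ample divisors.

The first projection $\pi:S\to\PP$ has degree $\nu$ and is bijective over the nonrational points. Its scheme-theoretic fibre over a rational point $P$ is a reduced line $E_P$, since there the first equation is the $\nu$-th power of the second. Thus $\pi$ factors through a finite map to the blow-up of $\PP$ at all rational points, under which the exceptional curves pull back to the $E_P$. If an irreducible curve $C'\subset S$ maps birationally onto a plane curve $C$, the projection formula gives
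\begin{equation}\label{pullback}
\pi^*C=\nu C'+\sum_P m_P(C)E_P,\qquad C'\cdot E_P=m_P(C).
\end{equation}
From now on, sums run over rational points $P$ and rational lines $\ell$.

The same holds for the second projection $\pi'$, with $\nu'$ in place of $\nu$. Its fibre over a rational point $w$ is $E'_\ell=\ell\times\{w\}$, where $\ell$ is the line $\sum w_i^\nu x_i=0$. The restriction of $\pi'$ to $\Gamma$ is separable and generically injective, hence birational onto a plane curve $\cX'$. Differentiating the second equation of $S$ shows that the Gauss map of $\cX'$ is $(x_0^{\nu'}:x_1^{\nu'}:x_2^{\nu'})$.

Let $e=\deg\cX'$. The numbers $m_P=\Gamma\cdot E_P$ and $m_\ell=\Gamma\cdot E'_\ell$ are the multiplicities of $\cX$ and $\cX'$ at the rational points of their planes. Put
\[
M=\sum m_P,\quad M'=\sum m_\ell,\quad N_0=\#\{P:m_P=1\},\quad N_0'=\#\{\ell:m_\ell=1\}.
\]
The lower bound $d(q+2-d)$ in part (iv) below goes back to Hefez and Voloch \cite{HV} for smooth curves, and to Borges and Homma \cite{BH} for singular ones.

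\begin{lem}\label{surface}
The following hold.
\begin{itemize}
\item[(i)] $d=\nu m_\ell+\sum_{P\in\ell}m_P$ for each $\ell$, and $e=\nu'm_P+\sum_{\ell\ni P}m_\ell$ for each $P$.
\item[(ii)] $M=(q+1)d-\nu e$ and $M'=(q+1)e-\nu'd$.
\item[(iii)] $d^2=\nu\Gamma^2+\sum m_P^2$ and $e^2=\nu'\Gamma^2+\sum m_\ell^2$.
\item[(iv)] $d(q+2-d)\le N_0\le M'$ and $e(q+2-e)\le N_0'\le M$.
\item[(v)] $2g-2\le\Gamma^2+(\nu'-2)d+(\nu-2)e$.
\end{itemize}
\end{lem}

\begin{proof}
In (i)--(iv), it suffices by symmetry to prove the first statement. For (i) and (iii), apply \eqref{pullback} to $C'=E'_\ell$ and to $C'=\Gamma$, and intersect with $\Gamma$. For (ii), sum the first identity of (i) over the lines through a rational point $P$, and use the second:
\[
(q+1)d=\nu(e-\nu'm_P)+M+qm_P=\nu e+M.
\]
For (iv), inequality \eqref{plucker} with $d^*=\nu e=(q+1)d-M$ gives
\[
d(q+2-d)\le\sum m_P(2-m_P)\le N_0.
\]
Moreover $N_0\le\#\tilde\cX(\Fq)\le M'$. Part (v) is the adjunction formula, since the canonical bundle of $S$ is $\cO(\nu'-2,\nu-2)$.
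\end{proof}

\begin{corollary}\label{ineq}
Put $\Lambda=dq-\Nq(\cX)$. Then
\begin{gather}
\nu e\le\Lambda+d,\qquad \nu(\nu+1)e\ge d(q+2\nu+1-d),\label{I0}\\
(\nu+1)\Lambda\ge d(q+\nu-d),\label{I1}\\
(q+\nu+1)\Lambda\ge d(\nu q-1),\label{I2}\\
(\nu+2)d\ge q+3\nu+2,\label{I3}\\
e(q+\nu+2-e)\le(q+1)d.\label{I4}
\end{gather}
\end{corollary}

\begin{proof}
We use the parts of Lemma \ref{surface}. The first inequality is $\Nq(\cX)\le M$. Applied to $\cX'$, inequality \eqref{plucker} reads
\[
\nu'd\le e^2-e-\sum m_\ell^2+M'=\nu'\Gamma^2+qe-\nu'd,
\]
so $2d\le\Gamma^2+\nu e$. On the other hand,
\begin{equation}\label{selfint}
\nu\Gamma^2\le d^2-M=d(d-q-1)+\nu e.
\end{equation}
Together these give the second inequality in \eqref{I0}, and \eqref{I1} follows from \eqref{I0}.

Next, (ii) and (iv) give
\[
d(q^2+q+1)=(q+1)M+\nu M'\ge(q+1)M+\nu N_0\ge(q+\nu+1)\Nq(\cX),
\]
since a singular rational point contributes at least $2(q+1)$ to $(q+1)M$. This is \eqref{I2}. By (iv) we have $\Lambda\le d(d-2)$, which with \eqref{I1} gives \eqref{I3}. Finally, \eqref{I4} is the inequality $e(q+2-e)\le M$.
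\end{proof}

\begin{prop}\label{nonclassical}
Let $q\ge8$ and $4\le d\le q$, and suppose that $\Nq(\cX)\ge(d-2)q+9$. Then either $\cX$ is equivalent to $\mathcal H$, or $q$ is even and $d\ge\max\{7,q-3\}$.
\end{prop}

\begin{proof}
The hypothesis and \eqref{I0} give
\begin{equation}\label{hyp}
\Lambda\le2q-9,\qquad \nu e\le2q+d-9.
\end{equation}

\emph{Step 1: the case $\nu=2$.} Here $q$ is even, and \eqref{I1} gives $d(q+2-d)<6(q-4)$, that is, $(d-6)(d-q+4)>0$. For $q=8$ this forces $d\ge7$. For $q\ge16$ we have $d\ge6$ by \eqref{I3}, and so $d\ge q-3$. From now on, $\nu\ge3$.

\smallskip
\emph{Step 2: $\nu'\le\nu$.} Suppose that $\nu'>\nu$. Then $q\ge p\nu^2$, so $q\ge27$ and $q\ge6\nu+4$. If $3\nu\le d\le q-2\nu$, then \eqref{I1} gives
\[
(\nu+1)\Lambda\ge3\nu(q-2\nu)=(\nu+1)(2q-8)+(\nu-2)(q-6\nu-4),
\]
contrary to \eqref{hyp}. The quotient $(\nu q-1)/(q+\nu+1)$ increases with $\nu$ and $q$, so it is at least $80/31>5/2$. If $d>q-2\nu$, then \eqref{I2} and $q\ge2\nu^2$ give $\Lambda>\frac52(q-2\nu+1)>2q-8$, again a contradiction.

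Hence $d\le3\nu-1$. Now \eqref{I3} gives $d\ge2\nu$ and $q<4\nu^2$, so $q$ is $2\nu^2$ or $3\nu^2$. From \eqref{I0} and \eqref{hyp} we obtain
\[
\frac{2(q+1)}{\nu+1}\le e\le2\nu'+2.
\]
Inserting these bounds in \eqref{I4}, and using $\nu'\ge2\nu$, we find
\[
(\nu+1)(3\nu-1)\ge(\nu+1)d\ge2(q+\nu-2\nu')\ge4\nu^2-6\nu.
\]
So $\nu\le7$, and $(\nu,q)$ is $(3,27)$ or $(4,32)$.

In the first case, \eqref{I3} gives $d=8$ and \eqref{I0} gives $e\ge18$, whereas $3e\le53$ by \eqref{hyp}. In the second case, $8\le d\le11$ and $e\le16$ by \eqref{hyp}. Then $20e\ge d(41-d)$ forces $d\le10$ and $e\ge14$. Hence $e(38-e)\ge336>33d$, contrary to \eqref{I4}.

\smallskip
\emph{Step 3: $d=\nu+1$.} If $\nu'<\nu$, then $\nu^2\ge2q$, and
\[
(\nu+2)(\nu q-1)-(2q-9)(q+\nu+1)=q(\nu^2-2q)+7q+8\nu+7>0.
\]
So \eqref{I2} and \eqref{hyp} exclude $d\ge\nu+2$.

Now let $\nu'=\nu$, and suppose first that $d<2\nu$. By Lemma \ref{surface}(i), all $m_\ell\le1$, so $M'=N_0'\le M$. As $M'-M=(q+1+\nu)(e-d)$, we get $e\le d<2\nu'$, and so all $m_P\le1$. Parts (ii) and (iii) of Lemma \ref{surface} now give $d^2\equiv M\equiv d\pmod\nu$. Since $\nu$ is a prime power and $\nu<d<2\nu$, it follows that $d=\nu+1$.

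It remains to exclude $d\ge2\nu$ when $q=\nu^2$. Here \eqref{I2} gives $d(\nu-1)\le2\nu^2-9$. Hence $d\in\{2\nu,2\nu+1\}$ and $\nu\ge5$. By Lemma \ref{surface}(v), \eqref{selfint} and \eqref{hyp},
\[
2g-2\le\frac{d(d-1-2\nu)}{\nu}+(\nu-1)e\le\frac{\nu-1}{\nu}(2q+2\nu-8)<2q-8,
\]
so $g\le q-4$.

We claim that $N_0\ge(d-2)q+18-d$. If all rational points of $\cX$ are smooth, this holds because $d\ge10$. Otherwise $e\ge2\nu'$ by Lemma \ref{surface}(i), so $M\le(d-2)q+d$, and the claim follows from $N_0\ge2\Nq(\cX)-M$. Thus $\tilde\cX$ has at least $q+1+t$ rational points, where $t=(2\nu-3)(q-1)+14$. Theorem \ref{ihara} gives $t(t+q-4)\le3q(q-3)(q-4)$. This is impossible, because
\[
t(t+q-4)-3q(q-3)(q-4)=(\nu^3-5\nu^2-3\nu+20)^2+86\nu^2+60\nu-179>0.
\]

\smallskip
\emph{Step 4: conclusion.} Since $d=\nu+1$, all $m_\ell\le1$. By Lemma \ref{surface}(iv), $\cX$ has a smooth rational point $P$. Let $\ell\ni P$ have $m_\ell=1$. By Lemma \ref{surface}(i), $P$ is the only rational point of $\cX$ on $\ell$. The single point of $\Gamma\cap E'_\ell$ is rational, so it lies over $P$, and $\ell$ is the tangent at $P$. Conversely, the tangent at $P$ has $m_\ell>0$.

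Hence $e=\nu'+1<2\nu'$, and all rational points of $\cX$ are smooth. Therefore $M=N_0\le M'=N_0'\le M$. But $M=\nu q+1$ and $M'=\nu'q+1$ by Lemma \ref{surface}(ii). So $\nu=\nu'=\sqrt q$ and $\Nq(\cX)=q\sqrt q+1$, and Theorem \ref{HSTV} applies.
\end{proof}

\section{Characterization of the curves near the Sziklai bound}

We begin with degree $q-1$.

\begin{theorem}\label{thm:q-1}
Let $q\ge11$ and $\cX\in C_{q-1}(\Fq)$. If
\[
\Nq(\cX)>q^2-3q+5,
\]
then $\cX$ is equivalent to some $\Cabc$. There are curves in $C_{q-1}(\Fq)$ with exactly $q^2-3q+5$ rational points. For $q\ge13$ they are, up to equivalence, the curves $\mathcal A_{u,v}$ and, if $q$ is even, $\mathcal A_0$.
\end{theorem}

\begin{proof}
For $d=q-1$ we have $(d-2)q+5=q^2-3q+5$ and $d(q-3)+13=q^2-4q+16$. The latter number is less than $q^2-3q+6$ for $q\ge11$, and less than $q^2-3q+5$ for $q\ge13$. The result follows from \eqref{irred}, Proposition \ref{top} and Lemma \ref{examples}.
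\end{proof}

The two neighbouring degrees are handled in the same way.

\begin{theorem}\label{thm:neighbours}
\begin{itemize}
\item[(i)] Let $q\ge8$. A curve in $C_q(\Fq)$ that is not equivalent to $\mathcal D$ has at most $q^2-2q+6$ rational points, and the curves $\mathcal G_c$ have exactly this many.
\item[(ii)] Let $q\ge16$. A curve in $C_{q-2}(\Fq)$ has at most $(q-2)^2+1$ rational points, with equality if and only if it is equivalent to some $\mathcal B_\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
In (i) we have $q^2-2q+7>q(q-3)+13$, and in (ii) we have $(q-2)^2+1>(q-2)(q-3)+13$. Apply \eqref{irred}, Proposition \ref{top} and Lemma \ref{examples}.
\end{proof}

We can now treat all degrees and all fields at once.

\begin{theorem}\label{thm:all}
Let $4\le d\le q$ and $\cX\in C_d(\Fq)$. If
\[
\Nq(\cX)>(d-2)q+8,
\]
then $\cX$ is equivalent to $\mathcal H$, to $\mathcal D$, or to some $\Cabc$. In particular, $\cX$ attains the Sziklai bound. For every even $q\ge8$, there is a curve in $C_d(\Fq)$ with $d=q-4$ and exactly $(d-2)q+8$ rational points.
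\end{theorem}

\begin{proof}
The hypothesis and \eqref{sziklai} give $q\ge8$; the exceptional quartic over $\mathbb F_4$ has too few points. By \eqref{irred}, $\cX$ is absolutely irreducible. Assume that $\cX$ is not equivalent to $\mathcal H$, and put $s=q-d$.

If $\cX$ is Frobenius classical, \eqref{SV} gives $(d-4)(3-s)\ge6$. So $s\le1$, or $s=2$ and $q\ge13$. If $\cX$ is Frobenius nonclassical, Proposition \ref{nonclassical} shows that either $q=8$ and $s\le1$, or $q\ge16$ and $s\le3$. In every case $s\le3$, and either $q\ge2s+8$ or $(q,s)\in\{(8,1),(9,1)\}$.

If $(q,s)=(8,1)$, then $\Nq(\cX)=49$ and Theorem \ref{FS} applies. In the other cases $q>3s+4$, which is equivalent to $(d-2)q+9>d(q-3)+13$. So Proposition \ref{top} shows that $\cX$ is equivalent to $\mathcal D$ or to some $\Cabc$.

For the last assertion, let $q\ge8$ be even and take $\theta=(X^2,Y^2,Z^2)$. The rational lines dividing $G_\theta$ are the seven lines defined over $\mathbb F_2$, and each divides it once by Lemma \ref{local}(i). The residual curve is one of the curves of Borges \cite{Bo}. It belongs to $C_{q-4}(\Fq)$ and contains the $q^2-6q+8=(d-2)q+8$ rational points off the seven lines. Its degree is not $\sqrt q+1$, $q-1$ or $q$, so by the first part it has no more.
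\end{proof}

Finally, we return to degree $q-1$ and go further below the bound.

\begin{theorem}\label{thm:gaps}
Let $q\ge5$ and $\cX\in C_{q-1}(\Fq)$. Let $k$ be a positive integer with
\[
\Nq(\cX)>(q-1)(q-k)+k^2+k+1.
\]
Then $\Nq(\cX)\ge(q-1)(q-k+1)$. If moreover $k^2<q$, then $Z(\cX)$ is contained in a union of at most $k+1$ rational lines.
\end{theorem}

\begin{proof}
Let $F=0$ be an equation of $\cX$. By Proposition \ref{bundle}(ii), $F$ divides $G_\theta$ for some $\theta\ne0$ of degree $r\le\min\{k-1,(q-2)/2\}$. Write $\theta=H\theta_1$, where $H$ is a form of degree $j$, and $\theta_1$ has degree $r_1=r-j$ and finitely many zeros. Then $F$ has a factor $F_1$ over $\Fq$, of degree at least $q-1-j>0$, that divides $G_{\theta_1}$. As $F_1$ has no rational linear factor, $r_1\ge1$. Proposition \ref{bundle}(i), applied to $F_1$, gives
\[
\Nq(\cX)\ge(q-1-j)(q-r_1)=(q-1)(q-r)+j(r_1-1)\ge(q-1)(q-k+1).
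\]
The form $G_{\theta_1}/F_1$ vanishes on $Z(\cX)$ and has degree at most $r+2\le k+1$. If $k^2<q$, then $(k+1)r_1<q-1$. By Lemma \ref{local}(iii), this form is then a product of rational linear forms.
\end{proof}

\section{Final remarks}

\subsection{On the ends of the gaps}
The conclusion of Theorem \ref{thm:gaps} is sharp for $2\le k\le q$. Take concurrent rational lines $L_1,\dots,L_k$ and a rational line $L_0$ missing their common point. Choose $\lambda_1,\dots,\lambda_k\in\Fq\setminus\{0,1\}$ with sum $1$. The rational points of the curve $L_0^{q-1}=\sum\lambda_iL_i^{q-1}$ are exactly the $(q-1)(q-k+1)$ points off these lines. None lies on $L_0$, so the curve contains no rational line.

In general the hypothesis cannot be weakened either. Let $k\ge4$ and $q$ be even, with $q$ large in terms of $k$. Choose $k+2$ rational lines $L_i$ such that no three are concurrent and no three intersection points of disjoint pairs are collinear. For the curve $\sum L_i^{q-1}=0$, the set $Z(\cX)$ consists of the $(k+2)(q-k)$ rational points that lie on exactly one $L_i$. Every rational line contains such a point. So the curve belongs to $C_{q-1}(\Fq)$, and it has $(q-1)(q-k)+k^2+k+1$ rational points.

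\subsection{On small fields and small degrees}
Theorem \ref{thm:all} holds for all $q$, but its hypothesis cannot be met when $q\le7$. It does not extend to cubics, which can have about $q+2\sqrt q$ rational points.

For $q=5$, the first assertion of Theorem \ref{thm:q-1} coincides with Theorem \ref{FS}. The exact threshold in degree $q-1$ therefore remains open only for $q=7,8,9$, among all $q\geq5$. Over these three fields, Proposition \ref{bundle} need not supply a vector field of degree at most $2$, and we do not know whether the threshold is still $q^2-3q+5$.

\end{document}
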